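\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\St}{{\sf St}}
\newcommand{\AAA}{{\mathsf A}}
\newcommand{\SSS}{{\mathsf S}}
\newcommand{\nor}{\trianglelefteq}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Sylow normalizers and $p$-rational characters]
{Sylow Normalizers and $p$-Rational Characters in the Principal Block}
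\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro, Tiep and Vallejo proved that, for odd $p$, a Sylow $p$-normalizer of a
finite group has a normal $p$-complement exactly when the trivial character is
the only $p$-rational irreducible character of $p'$-degree in the principal
block. We give a shorter proof. One induction yields both implications, and the
block theory of finite reductive groups is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P$ a Sylow $p$-subgroup of $G$.
Brauer's correspondence pairs the principal blocks of $G$ and $\norm GP$, and
the global/local conjectures predict that much of the local block can be seen
in the characters of the global one. Navarro, Tiep and Vallejo \cite{NTV19}
found how to detect that the local block $b$ has a single simple module, that
is, that $l(b)=1$. Our purpose is to give a simpler proof of their theorem.

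\begin{thmA}
Let $p$ be an odd prime, $G$ a finite group and $P\in\Syl_p(G)$. Write $B$ and
$b$ for the principal blocks of $G$ and $\norm GP$. Then $l(b)=1$ if and only
if $1_G$ is the only $p$-rational irreducible character of height zero in $B$.
\end{thmA}

Brauer showed that $l(b)=1$ precisely when $\norm GP$ has a normal
$p$-complement \cite[Corollary 6.13]{Nav98}, and this amounts to
$\norm GP=P\cent GP$. Let $\X(G)$ be the set of $p$-rational irreducible
characters of $p'$-degree in the principal block of $G$. Theorem A can then be
restated as follows.

\begin{thmB}
Let $p$ be an odd prime, $G$ a finite group and $P\in\Syl_p(G)$. Then
$\norm GP=P\cent GP$ if and only if $\X(G)=\{1_G\}$.
\end{thmB}

In \cite{NTV19}, one implication is deduced from the McKay correspondence of
\cite{NTV14}. The other is reduced to simple groups by starting from a minimal
normal subgroup. Characters then have to be carried up through the whole
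quotient, and this takes a relative Glauberman correspondence, a new extension
theorem, and a block version of \cite[Theorem 6.1]{NTT}. The simple groups of
Lie type in non-defining characteristic are handled by $d$-Harish-Chandra
theory. We use none of these results, thanks to two changes.

First, we work at the top of the group. We take a chief factor $K/L$ with
$K={\bf O}^p(G)$ and compare $G$ with $LP$. Either both conditions of Theorem B
fail in $G$, or each of them holds in $G$ exactly when it holds in $LP$. Thus
characters only have to cross one chief factor, and the two implications are
proved together.

Second, for most simple groups we obtain the required character by counting. If
a transitive permutation character has degree divisible by $p$, then so does
its part in the principal block. This part contains the trivial character
once, so it has another constituent of $p'$-degree. The same count provides
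invariance under a $p$-group of automorphisms. Applied to a Borel subgroup, it
settles every group of Lie type in non-defining characteristic, except when
$p\mid q-1$, where the Steinberg character can be used.

The proof still depends on the classification of finite simple groups. It
enters through a purely group-theoretic theorem of Guralnick, Malle and Navarro
\cite{GMN}, which \cite{NTV19} also uses, and through Section 5. For the
sporadic groups we quote a short list of data from the Atlas \cite{Atlas}.

Several ingredients have a history. The closest earlier work besides
\cite{NTV19} is that of Navarro, Tiep and Turull \cite{NTT} on self-normalizing
Sylow subgroups. The existence half of Theorem \ref{self} rests on a case of
their Theorem 6.1, which we prove directly. Induction through ${\bf O}^p(G)$ is
a familiar device, and the alternative in Step 3 of Section 4 also occurs in
\cite{NTV19}, as do the Steinberg and semisimple characters. The divisibility
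of block components of induced characters goes back to Brauer; for a recent use
together with orbit counting, see \cite{LMNT}. Malle and Rizo \cite{MR} divide
the groups of Lie type in a similar way for a related problem. Principal series
characters of $p'$-degree in the principal block are found in \cite{MMSV} by
means of $d$-Harish-Chandra theory.

\section{Preliminaries}

Our notation is that of \cite{Isa76} and \cite{Nav98}. From now on $p$ is odd.
We write $B_0(G)$ for the set of irreducible characters in the principal block,
and $\Irr_{p'}(G)$ for the set of those of $G$ of $p'$-degree. A subscript $P$,
as in $\X_P(K)$, selects the $P$-invariant characters. We call $\X(G)$ or
$\X_P(K)$ \emph{trivial} if it contains only the trivial character. Congruences
between algebraic integers are taken modulo a fixed maximal ideal containing
$p$. If $L\nor G$, then $B_0(G/L)\subseteq B_0(G)$, and the members of $B_0(G)$
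lie over members of $B_0(L)$.

Let $\Q_n$ be the $n$th cyclotomic field, where $n=|G|$. The group
$\mathcal G={\rm Gal}(\Q_n/\Q_{n_{p'}})$ is cyclic, and the $p$-rational
characters are its fixed points. Its action preserves degrees and blocks, and
commutes with restriction and with group automorphisms. Hence a character that
is uniquely determined in these terms by a $p$-rational character is itself
$p$-rational. We use this without further comment.

\begin{lem}\label{block}
Let $P\in\Syl_p(G)$ and $\chi\in\Irr_{p'}(G)$.
\begin{enumerate}[\rm(a)]
\item We have $\chi\in B_0(G)$ if and only if $\chi(x)\equiv\chi(1)$ for all
$p$-regular $x\in\cent GP$.
\item Suppose that $L\nor G$ contains all $p$-regular elements of $\cent GP$.
If $\chi$ lies over a member of $B_0(L)$, then $\chi\in B_0(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $p\nmid\chi(1)$, the central characters of $\chi$ and $1_G$ both vanish
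modulo $p$ on classes of size divisible by $p$. Any other class contains some
$x\in\cent GP$, and on it they are congruent exactly when
$\chi(x)\equiv\chi(1)$. As $\chi(x)\equiv\chi(x_{p'})$, this proves (a). In
(b), every irreducible constituent $\theta$ of $\chi_L$ lies in $B_0(L)$ and
has $p'$-degree. By (a) for $L$, we have $\theta(x)\equiv\theta(1)$ for all
$p$-regular $x\in\cent GP$. Now sum over the constituents and apply (a) to $G$.
\end{proof}

\begin{lem}\label{pquot}
Let $G=KP$, where $K\nor G$ and $P\in\Syl_p(G)$. Restriction maps the
$p$-rational members of $\Irr_{p'}(G)$ bijectively onto the $P$-invariant
$p$-rational members of $\Irr_{p'}(K)$, and it maps $\X(G)$ onto $\X_P(K)$.
\end{lem}

\begin{proof}
Characters of $p'$-degree restrict irreducibly to $K$
\cite[Corollary 11.29]{Isa76}. An invariant $p$-rational irreducible character
of $K$ has a unique $p$-rational extension \cite[Theorem 6.30]{Isa76}. The last
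assertion follows from Lemma \ref{block}(b).
\end{proof}

We quote three more results. The first is
\cite[Theorem 13.31 and Problem 13.10]{Isa76}.

\begin{lem}\label{coprime}
Let a $p$-group $P$ act on $K$, and let $L\nor K$ be $P$-invariant, with $K/L$
a $p'$-group and $\cent{K/L}P=1$. Then each $\theta\in\Irr_P(L)$ lies under
exactly one member of $\Irr_P(K)$.
\end{lem}

\begin{thm}[Alperin \cite{A}, Dade \cite{D}]\label{AD}
Let $L\nor K$ have $p'$-index, and let $Q\in\Syl_p(L)$. If $K=L\cent KQ$, then
restriction is a bijection $B_0(K)\to B_0(L)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{GMN}}]\label{GMN}
Let $P\in\Syl_p(G)$ satisfy $\norm GP=P\cent GP$. Then $G/{\bf O}_{p'}(G)$ is
solvable, unless $p=3$ and $G$ has a composition factor $\PSL_2(3^{3^a})$ with
$a\ge1$.
\end{thm}

\section{Self-normalizing Sylow subgroups}

Let $S$ be a non-abelian simple group and $A\le\Aut(S)$ a $p$-group. We call
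$(S,A)$ \emph{exceptional} if $p=3$, $S\cong\PSL_2(3^{3^a})$ with $a\ge1$, and
the image of $A$ in $\Out(S)$ is the full group of field automorphisms.

Suppose that $G=KP$, where $P\in\Syl_p(G)$ and $K=S_1\times\cdots\times S_t$ is
a non-abelian minimal normal subgroup of order divisible by $p$. Put $S=S_1$,
and let $A\le\Aut(S)$ be the group induced by $\norm PS$. We call $(S,A)$ the
\emph{pair of $G$}. Since $P$ is transitive on the simple factors, we can write
$S_i=S^{u_i}$ with $u_i\in P$, and
\begin{equation}\label{product}
\alpha\mapsto\alpha^{u_1}\times\cdots\times\alpha^{u_t}
\end{equation}
is a bijection $\Irr_A(S)\to\Irr_P(K)$. It preserves, in both directions,
$p$-rationality, having $p'$-degree, and lying in the principal block.

\begin{lem}\label{pair}
In this situation, the following are equivalent:
{\rm(a)} $\norm GP=P\cent GP$; {\rm(b)} $\norm GP=P$;
{\rm(c)} $(S,A)$ is exceptional.
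\end{lem}

\begin{proof}
By Theorem \ref{GMN}, each condition forces $p=3$ and $S\cong\PSL_2(q)$ with
$q=3^{3^a}$, so assume this. Let $R=P\cap K$ and $Q=P\cap S$. As $\cent KR=R$,
the group $\cent GP$ has no non-trivial $p$-regular element. Hence (a) and (b)
are equivalent. Next,
$$\norm GP/P\cong\cent{\norm KR/R}P\cong\cent{\norm SQ/Q}A.$$
Here $\norm SQ/Q$ is the group of squares in $\FF_q^\times$, and $A$ acts on it
by field automorphisms. If their fixed field is $\FF_{q_0}$, then there are
$(q_0-1)/2$ fixed points. So (b) holds if and only if $q_0=3$, which is (c).
\end{proof}

\begin{lem}\label{SL2}
Let $q=3^{3^a}$ with $a\ge1$, and let $\varphi$ generate the group of field
automorphisms of $\SL_2(q)$.
\begin{enumerate}[\rm(a)]
\item The only $\varphi$-invariant $3$-rational member of
$\Irr_{3'}(\PSL_2(q))$ is the trivial one.
\item Exactly one irreducible character of $\SL_2(q)$ of degree $q-1$ is
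$\varphi$-invariant, and it is faithful.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\SL_2(q)$ has the trivial character, the Steinberg character of
degree $q$, and four characters of degree $(q\pm1)/2$ with field of values
$\Q(\sqrt{-3})$. The other irreducible characters have degree $q\pm1$. They are
labelled by the pairs $\{\beta,\beta^{-1}\}$, where $\beta$ is a linear
character of a cyclic torus of order $q\mp1$ with $\beta^2\ne1$, and $-1$ acts
by the scalar $\beta(-1)$. We may take $\varphi$ to act on labels by cubing. So
such a character is invariant exactly when $\beta$ has order $4$. As
$q\equiv3\pmod 8$, there is just one such pair. It belongs to the torus of
order $q+1$, and $\beta(-1)=-1$.
\end{proof}

\begin{thm}\label{self}
Let $G=KP$, where $K\nor G$ and $P\in\Syl_p(G)$. Let $K/L$ be a chief factor of
$G$ which is not a $p$-group, and suppose that $\norm GP\le LP$. Then $\X(G)$
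is trivial if and only if $\X(LP)$ is trivial.
\end{thm}

\begin{proof}
Use bars for images in $G/L$. Then $\bar P$ is self-normalizing in $\bar G$. By
Lemma \ref{pair}, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\bar K$ is a $p'$-group and $\cent{\bar K}P=1$;
\item $\bar K=S_1\times\cdots\times S_t$ and the pair of $\bar G$ is
exceptional, with $S_i\cong\PSL_2(q)$.
\end{enumerate}
By Lemma \ref{pquot}, we may replace $\X(LP)$ by $\X_P(L)$ in the statement.

Suppose that $\X_P(L)$ is trivial, and let $\chi\in\X(G)$. The number of
distinct irreducible constituents of $\chi_L$ is prime to $p$, so $P$ fixes one
of them, say $\theta$. If $P$ also fixes $\theta^g$, then Sylow's theorem in
the stabilizer $G_\theta$ gives $g\in G_\theta\norm GP=G_\theta$. Thus $\theta$
is unique, and so it is $p$-rational. Hence $\theta\in\X_P(L)$, that is,
$\theta=1_L$. Now $\chi_K$ is a $P$-invariant $p$-rational member of
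$\Irr_{p'}(\bar K)$. It is trivial, by Lemma \ref{coprime} in case (i) and by
\eqref{product} and Lemma \ref{SL2}(a) in case (ii). So $\chi=1_G$ by
Lemma \ref{pquot}.

Conversely, let $1_L\ne\theta\in\X_P(L)$. It is enough to find a $P$-invariant
$p$-rational $\psi\in\Irr_{p'}(K)$ over $\theta$. Indeed, $\cent GP\le LP$, so
the $p$-rational extension of $\psi$ to $G$ then lies in $\X(G)$ by
Lemma \ref{block}(b), and it is non-trivial. In case (i), Lemma \ref{coprime}
provides $\psi$. So assume (ii). Put $T=K_\theta$ and $R=L(P\cap K)$. Then $T$
is $P$-invariant and contains $R$, and $\bar R\in\Syl_p(\bar K)$.

Suppose first that $R\nor T$. The unique $p$-rational extension $\hat\theta$ of
$\theta$ to $R$ is $P$-invariant. Also, $T/R$ is a $p'$-group, and
$\cent{T/R}P=1$ because $\bar P$ is self-normalizing. By Lemma \ref{coprime},
there is a unique $\xi\in\Irr_P(T)$ over $\hat\theta$. It is $p$-rational of
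$p'$-degree, and by the Clifford correspondence we can take $\psi=\xi^K$.

Otherwise, $\bar T$ contains two Sylow $3$-subgroups of some $S_i$. These
generate $S_i$. Since $P$ is transitive on the factors, $T=K$, and $\theta$ is
$G$-invariant. By \cite[Theorem 11.28]{Isa76}, the character triple
$(G,L,\theta)$ is isomorphic to a triple $(G^*,L^*,\theta^*)$ with $L^*$
central. The subgroup $K^*$ corresponding to $K$ is the product of $L^*$ and an
image of the universal covering group $\hat K=\SL_2(q)^t$ of $\bar K$. The
action of $P$ on $\bar K$ lifts uniquely to $\hat K$. So for some $P$-invariant
$\mu\in\Irr(\zent{\hat K})$ we obtain a $P$-equivariant bijection
$$\Irr(K|\theta)\to\Irr(\hat K|\mu)$$
which divides degrees by $\theta(1)$. Either $\mu$ is trivial, in which case we
put $d=1$, or it is non-trivial on the centre of each factor $\SL_2(q)$, in
which case we put $d=q-1$. By Lemma \ref{SL2}(b) and the analogue of
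\eqref{product} for $\hat K$, exactly one $P$-invariant member of
$\Irr(\hat K|\mu)$ has degree $d^t$. Hence exactly one $P$-invariant
$\psi\in\Irr(K|\theta)$ has degree $d^t\theta(1)$. This degree is prime to $p$,
and $\psi$ is $p$-rational by uniqueness.
\end{proof}

\section{Proof of the main result}

We need one fact about simple groups, whose proof occupies Section 5.

\begin{thm}\label{simple}
Let $S$ be a non-abelian simple group of order divisible by $p$, and let
$A\le\Aut(S)$ be a $p$-group. If $(S,A)$ is not exceptional, then $\X_A(S)$ is
non-trivial.
\end{thm}

\begin{proof}[Proof of Theorem B]
We use induction on $|G|$. If $G=P$, then both conditions hold, by
Lemma \ref{pquot} with $K=1$. Otherwise, let $K={\bf O}^p(G)$, choose a chief
factor $K/L$ of $G$, and put $H=LP$. Use bars for images in $G/L$. Then $G=KP$
and $\bar K$ is not a $p$-group. So $H<G$, and the theorem holds for $H$. Recall
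that $\norm{\bar G}{\bar P}$ is the image of $\norm GP$.

\medskip
{\sl Step 1. We may assume that $\norm GP\not\le H$, that is,
$\norm{\bar G}{\bar P}>\bar P$.}
\smallskip

Otherwise $\norm GP=\norm HP$, and Theorem \ref{self} reduces the statement for
$G$ to that for $H$.

\medskip
{\sl Step 2. We may assume that $\bar K$ is a $p'$-group.}
\smallskip

If not, then $\bar K$ is non-abelian of order divisible by $p$. By Step 1 and
Lemma \ref{pair}, the pair of $\bar G$ is not exceptional, and
$\norm{\bar G}{\bar P}\ne\bar P\cent{\bar G}{\bar P}$. Hence
$\norm GP\ne P\cent GP$. By Theorem \ref{simple}, \eqref{product} and
Lemma \ref{pquot}, the subset $\X(\bar G)$ of $\X(G)$ is non-trivial. So both
conditions fail.

\medskip
{\sl Step 3. Let $Q=P\cap K\in\Syl_p(L)$. We may assume that $K=L\cent KQ$.}
\smallskip

By the Frattini argument, $L\cent KQ\nor G$. So the only alternative is
$\cent KQ\le L$. In that case $L$ contains all $p$-regular elements of
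$\cent GP$. Thus $P\cent GP\le H$, and $\norm GP\ne P\cent GP$ by Step 1. Since
$\norm{\bar G}{\bar P}=\bar P\times\cent{\bar K}P$, Step 1 also gives
$\cent{\bar K}P\ne1$. By the Glauberman correspondence
\cite[Theorem 13.1]{Isa76}, the $p'$-group $\bar K$ has a non-trivial
$P$-invariant irreducible character. Its $p$-rational extension to $G$ lies
over $1_L$, and so belongs to $\X(G)$ by Lemma \ref{block}(b). Again both
conditions fail.

\medskip
{\sl Step 4. Conclusion.}
\smallskip

The bijection of Theorem \ref{AD} preserves degrees and commutes with $P$ and
$\mathcal G$. With Lemma \ref{pquot}, it gives
$$|\X(G)|=|\X_P(K)|=|\X_P(L)|=|\X(H)|.$$
As $\zent Q$ is a central Sylow $p$-subgroup of $\cent KQ$, we have
$\cent KQ=\zent Q\times Y$ for a $P$-invariant $p'$-group $Y$, and $K=LY$. By
coprime action, $\cent{\bar K}P$ is the image of $\cent YP$. Therefore
$\norm GP\le\cent YP\,H$, and so
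$$\norm GP=\cent YP\,\norm HP.$$
It follows that $\norm GP=P\cent GP$ if and only if $\norm HP=P\cent HP$. The
statement for $G$ now follows from that for $H$.
\end{proof}

\section{Simple groups}

It remains to prove Theorem \ref{simple}. Throughout, $S$ and $A$ are as in
that theorem. We start with two general sources of characters.

\begin{lem}\label{perm}
Let $H\le S$ have index divisible by $p$. If $\pi=(1_H)^S$ is $A$-invariant and
all its irreducible constituents are $p$-rational, then $\X_A(S)$ is
non-trivial.
\end{lem}

\begin{proof}
Let $e=\sum_{g\in S}a_gg$ be the principal block idempotent. The $a_g$ are
$p$-local integers and form a class function, so Frobenius reciprocity gives
$$\sum_{\chi\in B_0(S)}[\pi,\chi]\chi(1)=\pi(e)=|S:H|\sum_{h\in H}a_h
\equiv0\pmod p.$$
On the left, $1_S$ contributes $1$. Each $A$-orbit of length greater than $1$,
and each character of degree divisible by $p$, contributes a multiple of $p$.
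So $\pi$ has a non-trivial $A$-invariant constituent of $p'$-degree in
$B_0(S)$.
\end{proof}

\begin{lem}\label{small}
If $p^3\nmid|S|$, then $\X(S)$ is non-trivial.
\end{lem}

\begin{proof}
In a block of defect at most $2$, all irreducible characters have height zero
\cite{BF}. So it suffices to find two $p$-rational members of $B_0(S)$. We
recall the standard count. Let a generator of $\mathcal G$ raise roots of unity
to the $m$th power, and let $\tau$ send a class function $f$ to
$g\mapsto f(g^m)$. Then $\tau$ permutes $B_0(S)$, and its trace on the span $V$
of $B_0(S)$ is the number of $p$-rational members. By Brauer's second and third
main theorems, $V$ has another basis $\{f_{u,\phi}\}$, indexed by the conjugacy
classes of pairs $(u,\phi)$, where $u$ is a $p$-element and
$\phi\in\IBr(\cent Su)$ lies in the principal block. Here $f_{u,\phi}$ vanishes
off the $p$-section of $u$, and $f_{u,\phi}(uy)=\phi(y)$ for $p$-regular
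$y\in\cent Su$. The map $\tau$ permutes this basis and fixes every
$f_{1,\phi}$. There are at least two of these, as $S$ has no normal
$p$-complement. So the trace is at least $2$.
\end{proof}

\begin{lem}\label{alt}
Theorem \ref{simple} is true for the alternating groups, the sporadic groups
and ${}^2F_4(2)'$.
\end{lem}

\begin{proof}
Here $\Out(S)$ is a $2$-group, so $A$ fixes every character. By
Lemma \ref{small}, we may assume that $p^3$ divides $|S|$.

If $S=\AAA_n$, then $n\ge3p$. Consider the transitive action on ordered
$p$-tuples of distinct points, whose degree is divisible by $p$. By Young's
rule, the constituents of the permutation character of $\SSS_n$ are labelled by
partitions $\lambda$ with $\lambda_1\ge n-p$. As $2\lambda_1-1>n$, none of these
is self-conjugate. So the constituents stay irreducible on $\AAA_n$. They are
rational, and Lemma \ref{perm} applies.

For the other groups we quote \cite{Atlas}. The table lists all cases with
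$p^3\mid|S|$, and the degree of a rational character $\alpha\in\Irr_{p'}(S)$.
{\small
$$\begin{array}{llr|llr|llr}
S&p&\alpha(1)&S&p&\alpha(1)&S&p&\alpha(1)\\ \hline
M_{12}&3&11&Co_3&3,5&23&Fi_{24}'&3,7&8671\\
M_{24}&3&23&Co_2&3,5&23&B&3,5&1139374\\
J_2&3&160&Co_1&3,5&299&M&3,5,7,13&196883\\
J_3&3&1615&He&3,7&680&O'N&3,7&26752\\
J_4&3,11&889111&HN&3,5&3344&Ru&3,5&406\\
HS&5&22&Th&3,5&248&Ly&3,5&45694\\
McL&3,5&22&Fi_{22}&3&1001&{}^2F_4(2)'&3&325\\
Suz&3&143&Fi_{23}&3&782&&&
\end{array}$$}%
The centralizer orders show that no non-trivial $p$-regular element centralizes
a Sylow $p$-subgroup, with one exception: the class $2A$ of $J_4$ for $p=3$.
There $\alpha(2A)=2071\equiv\alpha(1)\pmod3$. So $\alpha\in B_0(S)$ in all
cases, by Lemma \ref{block}(a).
\end{proof}

The remaining groups are of Lie type over $\FF_q$, in characteristic $r$ say.
For the Suzuki and Ree groups, $q$ denotes an odd power of $2$ or $3$. We refer
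to \cite[Chapter 2]{GLS} for their structure and automorphisms, and to
\cite{C,GM} for their characters.

\begin{lem}\label{cross}
Theorem \ref{simple} is true if $r\ne p$.
\end{lem}

\begin{proof}
Write $S=G/\zent G$ with $G$ of simply connected type. Let $B=UT$ be a Borel
subgroup and $W=N/T$ the Weyl group of the $BN$-pair of $G$.

Suppose that $p$ divides $|G:B|$. The image of $B$ in $S$ is a Sylow
$r$-normalizer, so $(1_B)^G$ is an $\Aut(S)$-invariant character of $S$. Its
endomorphism algebra is an Iwahori--Hecke algebra whose parameters are powers
of $r$, and $W$ is crystallographic or dihedral of order $16$. The irreducible
characters of this algebra, and hence the irreducible constituents of
$(1_B)^G$, have values in $\Q(\sqrt2,\sqrt r)$
\cite[\S8.4 and Theorem 9.3.5]{GP}. So they are $p$-rational, and
Lemma \ref{perm} applies.

Suppose now that $p\nmid|G:B|$, so that $p$ divides $|T|$. The order of $T$ is
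a product of factors $q^i-1$ with $i\le3$. The value $i=2$ occurs only in types
${}^2A_n$, ${}^2D_n$ and ${}^2E_6$, where $q+1$ divides $|G:B|$. The value
$i=3$ occurs only in type ${}^3D_4$, where $q^2+q+1$ divides $|G:B|$. Hence
$p\mid q-1$.

Let $E$ be the Sylow $p$-subgroup of $T$. We claim that $\cent GE=T$. A root
subgroup $X$ and its opposite generate a group of type $A_1(q^i)$,
${}^2A_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. In each of these, an element of $T$
of order $p$ acts fixed-point-freely on $X$. Thus $\cent UE=1$. Also, $W$ acts
faithfully on $E$. For the Suzuki and Ree groups, this is because $W$ has a
unique minimal normal subgroup, whose generator inverts $T$. For the other
groups, $W$ acts faithfully on the cocharacter lattice $Y$ of a maximal split
torus, hence on $Y/pY$ by Minkowski's lemma, and $Y/pY$ embeds in $E$. The
claim now follows from the uniqueness in the Bruhat decomposition.

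The Steinberg character satisfies $\St_B=(1_T)^B$. So for $x\in T$, counting
fixed points of $E$ on $\cent Ux$ gives
$$\St(x)=|\cent Ux|\equiv|\cent UE|=1\pmod p.$$
The centralizer of a Sylow $p$-subgroup containing $E$ lies in $T$. Hence
$\St\in B_0(G)$ by Lemma \ref{block}(a), and then $\St\in B_0(S)$ by
\cite[Theorems 9.9 and 9.10]{Nav98}. As $\St$ is rational,
$\Aut(S)$-invariant and of degree $|U|$, it is a non-trivial member of
$\X_A(S)$.
\end{proof}

\begin{lem}\label{defining}
Theorem \ref{simple} is true if $r=p$.
\end{lem}

\begin{proof}
Write $S=[G,G]$ with $G$ of adjoint type. The dual group $G^*$ is of simply
connected type; put $Z=\zent{G^*}$. We recall the facts that we need on
semisimple characters (see \cite[\S8.4]{C} and \cite[\S\S2.5, 2.6]{GM}). These
characters $\chi_s\in\Irr_{p'}(G)$ are parametrized by the classes of
semisimple elements $s\in G^*$. They are rational linear combinations of
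Deligne--Lusztig characters, and so are $p$-rational. The $\chi_z$ with $z\in Z$
are the irreducible characters of $G/S$, and $\chi_z\chi_s=\chi_{zs}$. Finally,
$\chi_s$ is fixed by any product of field and graph automorphisms whose dual
fixes $s$ \cite[Proposition 7.2]{T}.

Since $p\nmid|G:S|$, we may conjugate $A$ so that its image $D$ in $\Out(S)$
lies in the group generated by the field and graph automorphisms. Let
$G_0\le G^*$ be the fixed point group of their duals, taken over all elements
of $D$. In types $D_4$ and ${}^3D_4$, it contains $G_2(p)$. In the other types,
$D$ is a group of field automorphisms of odd order $k$, and $G_0$ is the group
of the same type as $G^*$ over $\FF_{q_0}$, where $q_0^k=q$. As $(S,A)$ is not
exceptional, $G_0\ne\SL_2(3)$. So $G_0$ is non-solvable in every case.

We claim that some prime $\ell$ divides $|G_0|$ but not $p|Z|$. If $|Z|$ is $1$
or a prime power, this follows from Burnside's $p^aq^b$-theorem. Otherwise
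$G^*$ is $\SL_n(q)$ or $\SU_n(q)$ with $n\ge6$, and $|Z|$ divides $q^2-1$. Then
any odd prime divisor $\ell$ of $q_0^2+1$ will do, because it divides $q^2+1$.

Take $s\in G_0$ of order $\ell$, and let $\alpha=(\chi_s)_S$. For $1\ne z\in Z$,
the elements $zs$ and $s$ have different orders. Therefore
$$[\alpha,\alpha]=\sum_{z\in Z}[\chi_s,\chi_{zs}]=1.$$
So $\alpha$ is irreducible, $A$-invariant, $p$-rational and of $p'$-degree. It
is non-trivial because $s\notin Z$. A Sylow $p$-subgroup of $S$ contains its
centralizer, and so $\alpha\in B_0(S)$ by Lemma \ref{block}(a).
\end{proof}

By the classification of finite simple groups, Lemmas \ref{alt}, \ref{cross}
and \ref{defining} prove Theorem \ref{simple}. This completes the proof of
Theorems B and A.

\begin{thebibliography}{NTV19}

\bibitem[A]{A} J. L. Alperin, Isomorphic blocks, \emph{J. Algebra} {\bf 43}
(1976), 694--698.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker
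and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem[BF]{BF} R. Brauer and W. Feit, On the number of irreducible characters
of finite groups in a given block, \emph{Proc. Nat. Acad. Sci. U.S.A.} {\bf 45}
(1959), 361--365.

\bibitem[C]{C} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes
and Complex Characters}, Wiley, 1985.

\bibitem[D]{D} E. C. Dade, Remarks on isomorphic blocks, \emph{J. Algebra}
{\bf 45} (1977), 254--258.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The
Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[GM]{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite
Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem[GMN]{GMN} R. M. Guralnick, G. Malle and G. Navarro, Self-normalizing
Sylow subgroups, \emph{Proc. Amer. Math. Soc.} {\bf 132} (2004), 973--979.

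\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of Finite Coxeter
Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem[Isa76]{Isa76} I. M. Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, 1976.

\bibitem[LMNT]{LMNT} R. Lyons, J. M. Mart\'inez, G. Navarro and P. H. Tiep,
Principal blocks, irreducible restriction, fields and degrees,
arXiv:2507.22503.

\bibitem[MMSV]{MMSV} A. Mar\'oti, J. M. Mart\'inez, A. A. Schaeffer Fry and
C. Vallejo, On almost $p$-rational characters in principal blocks,
arXiv:2401.09224.

\bibitem[MR]{MR} G. Malle and N. Rizo, Decomposition numbers in the principal
block and Sylow normalisers, \emph{Pacific J. Math.} {\bf 336} (2025);
arXiv:2405.08723.

\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite
Groups}, Cambridge University Press, 1998.

\bibitem[NTT]{NTT} G. Navarro, P. H. Tiep and A. Turull, $p$-rational
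characters and self-normalizing Sylow $p$-subgroups, \emph{Represent. Theory}
{\bf 11} (2007), 84--94.

\bibitem[NTV14]{NTV14} G. Navarro, P. H. Tiep and C. Vallejo, McKay natural
correspondences on characters, \emph{Algebra Number Theory} {\bf 8} (2014),
1839--1856.

\bibitem[NTV19]{NTV19} G. Navarro, P. H. Tiep and C. Vallejo, Brauer
correspondent blocks with one simple module, \emph{Trans. Amer. Math. Soc.}
{\bf 371} (2019), 903--922; arXiv:1803.00743.

\bibitem[T]{T} J. Taylor, Action of automorphisms on irreducible characters of
symplectic groups, \emph{J. Algebra} {\bf 505} (2018), 211--246.

\end{thebibliography}

\end{document}
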